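\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dimh}{\dim_\mathrm{H}}
\newcommand{\dimf}{\dim_\mathrm{F}}

\title[The Fourier dimension of restricted $(d,k)$-sets]{A short proof of the Fourier dimension bound for $(d,k)$-sets with restricted directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fraser, Harris and Kroon showed that a compact subset of $\R^d$ containing a $k$-dimensional unit cube in each of a $\beta$-scaling family of orientations has Fourier dimension at least $\min\{2\beta,d\}$, and has positive Lebesgue measure if $\beta>d/2$. We prove this with one application of the Hahn--Banach theorem and one integral. The proof needs no discretisation, measurable selection, splitting of the orientations or passage to a limit. It also gives the endpoint Fourier decay $|\xi|^{-\beta}$.
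\end{abstract}

\maketitle

\section{Kakeya sets, restricted orientations, and Fourier decay}

A set in $\R^d$, $d\geq 2$, is called a \emph{Kakeya set} if every direction is realised by a unit line segment inside it. Such sets can be Lebesgue null \cite{besicovitch}, but they must have full Hausdorff dimension when $d=2$, by Davies \cite{davies}, and when $d=3$, by Wang and Zahl \cite{wangzahl}. D.~Oberlin \cite{oberlin} showed that compact planar Kakeya sets even have full Fourier dimension. Fraser, Harris and Kroon \cite{fhk} extended his theorem to higher dimensions, with segments replaced by $k$-dimensional cubes and with only some orientations required. The purpose of this note is to give a simpler proof of their main result, \cite[Theorem 2.1]{fhk}.

The existing proofs of this result and its relatives follow Oberlin's scheme, see \cite[Proposition 2]{oberlin}, \cite[Theorem 11.3]{mattila} and \cite[Section 3]{fhk}. One places a smooth bump on each cube and integrates these bumps against a measure $\gamma$ on the orientations. The Fourier transform is estimated by splitting the orientations at a threshold depending on the frequency, balancing the two contributions, and letting an auxiliary exponent tend to $1$. However, the cubes need not depend measurably on their orientations, and then the integral is not defined. The argument is therefore run a second time for atomic approximations of $\gamma$, which obey the required estimate only at scales above their mesh, and a weak limit is extracted. Recent work of Fraser and Yang \cite{fraseryang} on a planar variant refines the splitting to a dyadic one and keeps the discretisation.

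Our observation is that the integral of the bumps never has to be constructed. The only thing one uses about it is an upper bound. That upper bound is a seminorm which makes sense for an arbitrary choice of cubes, and the Hahn--Banach theorem supplies a probability measure dominated by it.

We now fix notation. Let $1\leq k<d$, let $G(d,k)$ be the compact space of $k$-dimensional subspaces of $\R^d$, and let $P_s$ be the orthogonal projection onto $s\in G(d,k)$. Each $s$ is given an arbitrary orthonormal basis $x_1^s,\dots,x_k^s$. For $\Gamma\subseteq G(d,k)$, we call $E\subseteq\R^d$ a \emph{$(d,k,\Gamma)$-set} if for each $s\in\Gamma$ there is $t_s\in\R^d$ with
\[
\Big\{t_s+\sum_{j=1}^k r_jx_j^s : r\in[0,1]^k\Big\}\subseteq E.
\]
When $\Gamma=G(d,k)$ we speak of a \emph{$(d,k)$-set}. We write $e_\xi(x)=e^{-2\pi i\xi\cdot x}$, so that the Fourier transform of a finite measure is $\hat\mu(\xi)=\int e_\xi\dd\mu$, and similarly for integrable functions. The symbol $\lesssim$ denotes an inequality up to a constant independent of frequencies and scales. The \emph{Fourier dimension} $\dimf E$ of a compact set $E$ is the supremum of those $a\in[0,d]$ for which some Borel probability measure $\mu$ on $E$ has $|\hat\mu(\xi)|\lesssim|\xi|^{-a/2}$.

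\section{Results and consequences}

Let $\beta\geq0$. Following \cite{fhk}, we call $\Gamma\subseteq G(d,k)$ \emph{$\beta$-scaling} if it supports a non-zero Borel measure $\gamma$ for which the sets
\[
S_{\xi,\eta}=\big\{s\in G(d,k):\max_j|\xi\cdot x_j^s|<\eta|\xi|\big\}
\]
have (outer) measure $\lesssim\eta^\beta$, uniformly in $\xi\neq0$ and $\eta>0$. Since $S_{\xi,2}=G(d,k)$, we may normalise $\gamma$ to be a probability measure. Since $|\xi\cdot x_j^s|\leq|P_s\xi|$, there is then a constant $C$ such that
\begin{equation}\label{scaling}
\gamma\{s:|P_s\xi|<u\}\leq Cu^\beta|\xi|^{-\beta}\qquad(\xi\neq0,\ u>0).
\end{equation}
We use the word `supports' only in the weak sense that $\gamma(\overline\Gamma)=1$.

\begin{theorem}\label{main}
Suppose that $\Gamma\subseteq G(d,k)$ is $\beta$-scaling. Then every compact $(d,k,\Gamma)$-set $E$ carries a Borel probability measure $\mu$ with
\begin{equation}\label{decay}
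|\hat\mu(\xi)|\lesssim(1+|\xi|)^{-\beta}\qquad(\xi\in\R^d).
\end{equation}
In particular $\dimf E\geq\min\{2\beta,d\}$, and $E$ has positive Lebesgue measure when $\beta>d/2$.
\end{theorem}

The whole proof is in Section \ref{proof1}. The last sentence of the theorem is \cite[Theorem 2.1]{fhk}, where \eqref{decay} is obtained with an arbitrarily small loss in the exponent.

For the invariant probability measure on $G(d,k)$, the left side of \eqref{scaling} equals the proportion of the unit sphere lying within distance $u/|\xi|$ of a fixed subspace of codimension $k$. This is comparable to $\min\{1,u/|\xi|\}^k$, and so we may take $\beta=k$.

\begin{corollary}\label{full}
Every compact $(d,k)$-set carries a Borel probability measure $\mu$ with $|\hat\mu(\xi)|\lesssim(1+|\xi|)^{-k}$.
\end{corollary}

This is the exact Euclidean counterpart of the bound $q^{-k}$ proved by Fraser \cite{finite} over the field with $q$ elements. For $k=1$ the exponent is optimal in every dimension, since there are Kakeya sets of Fourier dimension exactly $2$ for all $d\geq3$ \cite{product}, and null Kakeya sets for $d=2$.

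As a by-product, a few more lines lower the threshold for positive measure.

\begin{proposition}\label{codim}
In Theorem \ref{main}, $E$ has positive Lebesgue measure as soon as $\beta>d-k$.
\end{proposition}

This is proved in Section \ref{proof2}. To compare the two thresholds, average \eqref{scaling} over unit vectors $\xi$. This gives $u^k\lesssim u^\beta$ for $0<u\leq1$, so $\beta\leq k$. Thus $\beta>d/2$ is possible only if $k>d/2$, in which case $d-k<d/2$. For hyperplanes, Proposition \ref{codim} follows from work of Oberlin \cite{oberlinplanes}. If one assumes a bound on the Hausdorff dimension of $\Gamma$ in place of a scaling condition, then Li \cite{li} has shown that the sharp condition for $k>d/2$ is $\dimh\Gamma>k(d-k-1)+1$.

\section{Proof of Theorem \ref{main}}\label{proof1}

Let $C(E)$ be the space of continuous complex-valued functions on $E$. We use three textbook facts.
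\begin{itemize}
\item \emph{Hahn--Banach} \cite[Theorem 3.3]{rudinfa}. If $q$ is a seminorm on a complex vector space and $v$ is a vector, then some linear functional $L$ satisfies $|L|\leq q$ and $Lv=q(v)$.
\item \emph{Riesz} \cite[Theorem 6.19]{rudin}. A linear functional $L$ on $C(E)$ with $\|L\|\leq1=L1$ is integration against a Borel probability measure. (The representing complex measure has $|\mu|(E)\leq1=\mu(E)$, and so is positive.)
\item \emph{Plancherel} \cite[Theorem 3.3]{mattila}. A compactly supported finite measure $\mu$ with $\hat\mu\in L^2(\R^d)$ is absolutely continuous.
\end{itemize}

Smoothing along the cubes, and discarding the translations by taking absolute values, are Oberlin's ideas \cite{oberlin}, adapted to cubes in \cite{fhk}. Our use of Hahn--Banach is modelled on the classical proof that measures lift through continuous surjections of compact spaces. The final integral is the standard distribution function computation familiar from proofs of Kaufman's projection theorem \cite{kaufman}, and is a continuous form of the dyadic sum in \cite{fraseryang}.

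\begin{proof}[Proof of Theorem \ref{main}]
Fix a smooth $\phi\geq0$ on $\R^k$, supported in $[0,1]^k$, with integral $1$. As $\hat\phi$ decays rapidly, $|\hat\phi(y)|\leq K(1+|y|)^{-\beta-1}$ for some constant $K$. For $f\in C(E)$ put
\begin{align*}
Af(s)&=\int_{[0,1]^k}f\Big(t_s+\sum_{j=1}^kr_jx_j^s\Big)\phi(r)\dd r\qquad(s\in\Gamma),\\
q(f)&=\inf\Big\{\int g\dd\gamma \ :\ g\colon G(d,k)\to[0,\infty)\text{ continuous},\ g\geq|Af|\text{ on }\Gamma\Big\}.
\end{align*}
Majorants can be added and scaled, and $g\equiv\|f\|_\infty$ is a majorant, so $q$ is a seminorm with $q(f)\leq\|f\|_\infty$. Also $q(1)=1$, because $A1=1$ and $\gamma(\overline\Gamma)=1$. By Hahn--Banach with $v=1$, followed by Riesz, there is a Borel probability measure $\mu$ on $E$ such that
\begin{equation}\label{dominated}
\Big|\int f\dd\mu\Big|\leq q(f)\qquad(f\in C(E)).
\end{equation}

Take $f=e_\xi$ with $\xi\neq0$. For $s\in\Gamma$ we have
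\begin{equation}\label{majorant}
|Ae_\xi(s)|=|\hat\phi(\xi\cdot x_1^s,\dots,\xi\cdot x_k^s)|\leq K(1+|P_s\xi|)^{-\beta-1},
\end{equation}
and the right side is continuous on $G(d,k)$. Hence \eqref{dominated}, Fubini's theorem and \eqref{scaling} give
\begin{align*}
|\hat\mu(\xi)|\leq\int\frac{K\dd\gamma(s)}{(1+|P_s\xi|)^{\beta+1}}
&=K(\beta+1)\int_0^\infty\frac{\gamma\{s:|P_s\xi|<u\}}{(1+u)^{\beta+2}}\dd u\\
&\leq\frac{CK(\beta+1)}{|\xi|^\beta}\int_0^\infty\frac{\mathrm{d}u}{(1+u)^2}
=\frac{CK(\beta+1)}{|\xi|^\beta}.
\end{align*}
Together with $|\hat\mu|\leq1$, this proves \eqref{decay}, and therefore $\dimf E\geq\min\{2\beta,d\}$. If $\beta>d/2$, then $\hat\mu\in L^2(\R^d)$, so $\mu$ is absolutely continuous and $E$ is not Lebesgue null.
\end{proof}

\section{Proof of Proposition \ref{codim}}\label{proof2}

Keep the same measure $\mu$. After changing $K$, the bound \eqref{majorant} also holds with exponent $-k-1$. Estimating one factor of $|\hat\mu(\xi)|^2$ by \eqref{decay} and the other by \eqref{dominated}, we get
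\[
|\hat\mu(\xi)|^2\lesssim\int(1+|\xi|)^{-\beta}(1+|P_s\xi|)^{-k-1}\dd\gamma(s).
\]
Integrate in $\xi$, and for each fixed $s$ write $\xi=y+z$ with $y\in s$ and $z\in s^\perp$. Since $|\xi|\geq|z|$,
\[
\int_{\R^d}|\hat\mu(\xi)|^2\dd\xi\lesssim\int_{\R^k}\frac{\mathrm{d}y}{(1+|y|)^{k+1}}\int_{\R^{d-k}}\frac{\mathrm{d}z}{(1+|z|)^{\beta}}.
\]
This is finite when $\beta>d-k$, and then $\mu$ is absolutely continuous. \qed

\section{Further remarks}

The bound \eqref{decay} cannot in general be improved to $o(|\xi|^{-\beta})$. Take $d=2$ and $k=\beta=1$. Keich \cite{keich} constructed a compact planar Kakeya set $E$ whose $\delta$-neighbourhood has area $|E_\delta|\lesssim1/\log(1/\delta)$ for small $\delta$. Let $\psi$ be a smooth probability density supported in the unit disc, and let $\mu$ be any Borel probability measure on $E$. The convolution of $\mu$ with $\delta^{-2}\psi(\cdot/\delta)$ is a probability density on $E_\delta$, so Cauchy--Schwarz and Plancherel's identity give
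\[
1\leq|E_\delta|\int_{\R^2}|\hat\mu(\xi)|^2|\hat\psi(\delta\xi)|^2\dd\xi.
\]
If $\hat\mu(\xi)=o(|\xi|^{-1})$, then the integral is $o(\log(1/\delta))$ as $\delta\to0$, which is a contradiction.

Finally, the cubes play only a small part in Section \ref{proof1}. Suppose that $\Gamma$ is $\beta$-scaling and that, for each $s\in\Gamma$, the compact set $E$ carries a Borel probability measure $\nu_s$ with
\[
|\hat\nu_s(\xi)|\leq K(1+|P_s\xi|)^{-a}\qquad(\xi\in\R^d),
\]
where $K$ and $a>\beta$ do not depend on $s$. With $Af(s)=\int f\dd\nu_s$, the same proof gives \eqref{decay}, because $\int_0^\infty u^\beta(1+u)^{-a-1}\dd u$ is finite. No regularity of $s\mapsto\nu_s$ is required. Thus the argument also applies when the cubes are replaced by fractal subsets with uniform Fourier decay, which is the situation arising in \cite{fraseryang}.

\end{document}
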